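\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\bf Scalar field quantum cosmology with a potential:\\ a global Schr\"{o}dinger picture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Schr\"{o}dinger picture for Friedmann-Robertson-Walker (FRW) cosmology with a self-interacting scalar field, using the energy density as the clock. For all three spatial curvatures the Hamiltonian is an explicit function of one volume operator. This operator becomes self-adjoint when the two signs of the field velocity are joined at the turning points, and its spectrum is equally spaced for a single potential well. In the flat case we obtain the global evolution exactly, in terms of the classical flow, for every smooth non-negative potential. We determine when it is unitary and show that every state is singular with probability one. For potentials below the critical exponential growth, a unitary wave operator maps the theory onto the free one and gives the limiting distribution of the volume. For an arbitrary single well we also prove unitarity in the open universe, and in the closed universe at densities where no volume eigenvalue is classically forbidden. In the holonomy-corrected flat model the same construction gives a bounce in every state.
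\vspace{3mm}\newline Keywords: Scalar field cosmology, Quantum cosmology, Problem of time
\end{abstract}

\section{Introduction}
In the canonical theory of gravity founded by DeWitt \cite{De}, the state of the universe obeys the Wheeler-DeWitt (WDW) constraint and does not depend on an external time. A standard way to recover evolution is to choose a clock among the dynamical variables and to solve the constraint for its momentum \cite{Is,BI}. The constraint then becomes a Schr\"{o}dinger equation. One must still show that this equation has a unitary solution, and then decide whether the classical singularity survives. Both answers can depend on the clock \cite{GD,GM}.

For a FRW universe with a scalar field, Vakili \cite{Vak} used the clock $T=\phi/P_\phi$, whose momentum enters the constraint linearly. He obtained a Schr\"{o}dinger-Wheeler-DeWitt (SWD) equation for $k=0,\pm1$, and wave packets whose mean scale factor bounces. The potential was set to zero in that work. For the same free field in a flat universe, other analyses find a singularity with probability one \cite{CS}, or at least one half \cite{FPS}. With a potential, exact wave functions are known in special cases \cite{BK,Mos,MLK}. The work closest to ours is that of Roser and Valentini \cite{RV}. They observed that in York time the flat Hamiltonian is linear in $P_\phi$ for any potential, and that with symmetric ordering the probability density and the Bohmian trajectories move classically. We take this local observation from them. Their Hamiltonian contains one sign of a square root and is singular wherever the field turns around. They find non-normalizable volume eigenfunctions when the potential is non-zero, and they quantize the flat model.

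In this paper we construct the global theory and include curvature. We first bring the constraint to a form linear in the momentum conjugate to the energy density, and join the two signs of $\dot\phi$ into a single curve. On this curve the volume is a self-adjoint operator. We then solve the flat model for every smooth $V\geq0$ and develop its scattering theory at the singularity. Finally we treat the open and closed models, whose Hamiltonians are no longer differential operators. The results are stated as (I)--(IV) in section 3, each after its derivation.

\section{The classical model}
We consider the metric
\begin{equation}
ds^2=-dt^2+a^2(t)\left[\frac{dr^2}{1-kr^2}+r^2d\Omega^2\right],\qquad k=0,\pm1,
\end{equation}
and a homogeneous, minimally coupled field $\phi(t)$. With $\hbar=8\pi G=1$ and unit comoving volume, the momenta are $P_a=-6a\dot a$ and $P_\phi=a^3\dot\phi$, and the constraint is
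\begin{equation}\label{C}
-\frac{P_a^2}{12a}+\frac{P_\phi^2}{2a^3}-3ka+a^3V(\phi)=0 .
\end{equation}
Throughout, $V$ is smooth and non-negative. We call it {\it confining} if $V\to\infty$ as $|\phi|\to\infty$, and a {\it single well} if it also has exactly one critical point. We call it {\it subcritical} if
\begin{equation}\label{sub}
V(\phi)\leq V_0e^{\lambda|\phi|}\qquad\mbox{for some } V_0>0,\quad 0<\lambda<\sqrt6 .
\end{equation}

Let $H=\dot a/a$ and $\rho=\frac12\dot\phi^2+V$. Where $H\neq0$ we define
\begin{equation}
h=\sqrt{\rho/3},\qquad w=({\rm sgn}\,H)\,a^3,\qquad u=\frac{P_\phi}{w}=\pm\sqrt{6h^2-2V(\phi)} .
\end{equation}
Thus $w$ is the volume, counted negative for a contracting universe. We discard the solutions in which $\phi$ rests at a critical point of $V$. Since $\dot\rho=-3H\dot\phi^2$, the variable $h$ is then strictly monotonic as long as $H\neq0$, which is always the case for $k\leq0$.

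The constraint reads $|H|=(h^2-k|w|^{-2/3})^{1/2}$, and $P_a\,da=-2|H|\,dw$. Put $G(w,h)=\int|H|\,dw$, integrating from $w=0$ if $k\leq0$ and from $|w|=h^{-3}$ if $k=1$. Then
\begin{equation}
P_a\,da+P_\phi\,d\phi=P_\phi\,d\phi+2K\,dh-2\,dG,\qquad K=\frac{\partial G}{\partial h}.
\end{equation}
With $z=h|w|^{1/3}$ the integral is elementary:
\begin{equation}\label{K}
K(w,h)=\frac{{\rm sgn}\,w}{h^3}\left[(z^2+2k)\sqrt{z^2-k}+c_k\right],\qquad c_{-1}=2,\quad c_0=c_1=0 .
\end{equation}
The constraint therefore takes the Schr\"{o}dinger form
\begin{equation}\label{lin}
P_h=2K(w,h),\qquad w=\frac{P_\phi}{u(h,\phi)} .
\end{equation}

At fixed $h$ the two signs of $u$ are the two branches of the curve
\begin{equation}
\Sigma_h=\left\{(\phi,u):\ \tfrac12u^2+V(\phi)=3h^2\right\}.
\end{equation}
They lie over the set $I_h=\{V<3h^2\}$ and meet at the turning points, where $u=0$. Along this curve we make the canonical transformation
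\begin{equation}\label{sigma}
(\phi,P_\phi)\to(\sigma,w),\qquad d\sigma=u\,d\phi,\qquad P_\phi\,d\phi=w\,d\sigma .
\end{equation}
The $\sigma$-length $A$ of a closed component equals the area it encloses. This is the integral underlying the measure of \cite{GT}. We now look at the three geometries separately.

\medskip
$\bullet$ The flat universe: $k=0$. Here $K=w$, and $h=|H|$ is York time up to a factor. Reversing $t$ on contracting solutions, all solutions obey
\begin{equation}\label{X}
\dot\phi=u,\qquad\dot u=-3hu-V',\qquad\dot h=-\tfrac12u^2,\qquad\dot w=3hw .
\end{equation}
The first two equations define a vector field $X$ on the $(\phi,u)$ plane with the equilibria removed, which we call $S$. The decoupling of $w$ is the familiar scaling symmetry of flat models \cite{SB,Sl}. The one-form $\theta=u\,d\phi+2\,dh$ vanishes nowhere on $S$. Using $6h\,dh=u\,du+V'd\phi$ we find
\begin{equation}\label{theta}
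\theta(X)=0,\qquad i_X(d\phi\wedge du)=3h\theta,\qquad{\cal L}_X\theta=-3h\theta .
\end{equation}
So $w\theta$ is invariant under the flow and annihilates $X$. On $\Sigma_h$ we have $\theta=d\sigma$. Hence the map from $\Sigma_{h_1}$ to $\Sigma_{h_2}$ along the trajectories satisfies
\begin{equation}\label{jac}
w_1\,d\sigma_1=w_2\,d\sigma_2 .
\end{equation}
This map is injective and is defined on an open set. It is smooth except on the countably many trajectories that turn exactly at $h_1$ or $h_2$.

If $V$ is confining, every trajectory is bounded in the future. By LaSalle's principle it approaches the set $u=V'=0$. The same principle shows that for a single well $h$ is unbounded in the past, so every trajectory crosses each $\Sigma_h$ with $3h^2>\min V$ exactly once.

For a general potential we follow the trajectories to the past with the parameter $N=-\ln|w|+{\rm const}$. With $\beta=\sqrt{2/3}$, $\eta={\rm sgn}\,u$ and $q=V/3h^2\in[0,1]$, we have
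\begin{equation}\label{N}
\frac{d\phi}{dN}=-\eta\beta\sqrt{1-q},\qquad\frac{d\ln h}{dN}=1-q .
\end{equation}
Solutions therefore exist for all $N\geq0$. This flow is generated by $-X/3h$, and by (\ref{theta}) it multiplies the area $d\phi\,du$ by $e^N$.

Fix $R,\delta>0$ and consider the initial points with $|\phi|\leq R$ for which $h(N)\leq e^{(1-\delta)N}$. They are mapped into the rectangle $|\phi|\leq R+N$, $|u|\leq\sqrt6\,e^{(1-\delta)N}$. Their area is thus at most $4\sqrt6\,(R+N)e^{-\delta N}$, which is summable over integer $N$. The Borel-Cantelli lemma and (\ref{N}) give
\begin{equation}\label{BC}
\lim_{N\to\infty}\frac{\ln h}{N}=1\qquad\mbox{for almost every trajectory.}
\end{equation}
The exceptional set is invariant, so it also meets each $\Sigma_h$ in a null set. On all other trajectories $\rho\to\infty$, and the remaining proper time $\int dN/3h$ is finite.

Now let $V$ be subcritical. The asymptotics that follow are of the kind studied by Foster \cite{Fo}, and we derive the uniform version needed below. Put $c=\lambda/\sqrt6<1$ and $y=V_0e^{\lambda|\phi|}/3h^2\geq q$. By (\ref{N}),
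\begin{equation}
\frac{d\ln y}{dN}\leq2(c-1+y).
\end{equation}
Once $y\leq(1-c)/2$, it therefore decays at least as $e^{-(1-c)N}$, and $\eta$ no longer changes. By (\ref{BC}) this happens on almost every trajectory. In this region the variable $x=\phi+\eta\beta\ln h$ obeys $dx/dN=O(y)$, and $d\ln(|w|h)/dN=-q$. Hence the limits
\begin{equation}
x_*=\lim x,\qquad P_*=\lim P_\phi=\eta\sqrt6\,\lim wh\neq0
\end{equation}
exist.

Consider the segment $|x|\leq R$ of either branch of $\Sigma_h$, for large $h$. On it $y=O(h^{2c-2})$, so the limits are approached uniformly. Equation (\ref{jac}) says that $P_\phi\,d\phi$ is the same on all slices. Therefore $x_*$ is a $C^1$ function on the segment, with
\begin{equation}\label{est}
x_*=x+O(h^{2c-2}),\qquad\frac{dx_*}{dx}=\frac{P_\phi}{P_*}=1+O(h^{2c-2}).
\end{equation}
Since $R$ is arbitrary, every real value of $x_*$ occurs for each $\eta$. It occurs only once, because any two such trajectories eventually lie on a common segment, where $x_*$ is strictly increasing. Thus $(\eta,x_*)$ labels almost all trajectories, one to one, by two copies of $\mathbb R$.

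\medskip
$\bullet$ The open and closed universes: $k=\mp1$. The curve $\Sigma_h$ and the function $w$ are the same as in the flat case, and only $K$ changes. Expanding (\ref{K}) at large $z$ gives
\begin{equation}\label{split}
K=w+\frac{3k}{2h^2}\,{\rm sgn}(w)|w|^{1/3}+K_0(w,h),\qquad|K_0|\leq\frac{C}{h^3}.
\end{equation}
For $k=-1$ this holds for all $w$. For $k=1$ it holds in the classically allowed range $|w|\geq h^{-3}$, whose boundary is where the expansion reverses.

\section{Quantization of the model}
We take the Hilbert space ${\cal H}_h=L^2(I_h)\oplus L^2(I_h)$, with one component of $\psi$ for each sign of $u$. Writing $\psi=|u|^{1/2}\chi$ identifies it with $L^2(\Sigma_h,|d\sigma|)$, so the transformation (\ref{sigma}) is implemented unitarily. The symmetrically ordered volume becomes
\begin{equation}\label{w}
\hat w\psi=-\frac i2\left(\frac1u\,\partial_\phi+\partial_\phi\,\frac1u\right)\psi=|u|^{1/2}\left(-i\frac{d\chi}{d\sigma}\right).
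\end{equation}
This operator is regular at the turning points when written in terms of $\sigma$. There we impose the matching rule that $\chi$ is multiplied by $-i$ on passing a turning point in the direction of increasing $\sigma$. The flow (\ref{X}) crosses the line $u=0$ in the same direction. Any constant phase would do, and we have chosen the usual Maslov phase.

We call $h$ regular if $3h^2$ is neither a critical value of $V$ nor one of the two numbers $\limsup_{\phi\to\pm\infty}V$. By Sard's theorem almost every $h$ is regular. For regular $h$, each component of $\Sigma_h$ is a circle or a line of infinite $\sigma$-length in both directions. Hence $\hat w$ is self-adjoint. On a line its spectrum is $\mathbb R$. On a circle the two turning points give the condition $e^{iwA}=-1$, so
\begin{equation}\label{spec}
w_n=\frac{2\pi}{A}\left(n+\frac12\right),\qquad n\in\mathbb Z,
\end{equation}
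with normalizable eigenfunctions. For a single well there is one circle, and
\begin{equation}\label{gap}
|\hat w|\geq\pi/A(h).
\end{equation}
For $V=\frac12m^2\phi^2$ we have $A=2\pi\rho/m$. Then (\ref{spec}) becomes $\rho|w|=m(n+\frac12)$ with $n\geq0$, the exact energy spectrum of the homogeneous oscillator.

The SWD equation corresponding to (\ref{lin}) is
\begin{equation}\label{SWD}
-i\,\partial_h\psi=2K(\hat w,h)\,\psi ,
\end{equation}
where $K(\hat w,h)$ is defined by the spectral theorem. Since $\Sigma_h$ moves with $h$, the precise meaning of this equation is given below in each case.

\medskip
$\bullet$ The flat universe: $k=0$. In terms of $\chi$, equation (\ref{SWD}) reads $\partial_h\chi+3h\chi/u^2=(2/u)\,\partial_\phi\chi$. Multiplying by $-u^2/2$ gives
\begin{equation}\label{tr}
\left(X-\tfrac32h\right)\chi=0 ,
\end{equation}
whose coefficients are smooth across the turning points. We understand (\ref{SWD}) as this equation on $S$, in the sense of distributions and with the matching rule. It says that $|w|^{-1/2}\chi$ is constant along each trajectory, apart from the phase jumps. So for two points $p_1,p_2$ of one trajectory,
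\begin{equation}\label{sol}
\chi(p_2)=(-i)^{n}\left(\frac{w_2}{w_1}\right)^{1/2}\chi(p_1),
\end{equation}
where $n$ is the signed number of turning points from $p_1$ to $p_2$. By (\ref{jac}), this transport preserves $|\chi|^2|d\sigma|$.

Let $h_2>h_1$. By (\ref{BC}), almost every trajectory through $\Sigma_{h_1}$ also crosses $\Sigma_{h_2}$. Formula (\ref{sol}), extended by zero, is therefore an isometry $U:{\cal H}_{h_1}\to{\cal H}_{h_2}$. Its adjoint is the unique evolution from $h_2$ down to $h_1$. The adjoint loses exactly the weight of the trajectories that never reach $h_1$, and for a single well there are none.

Suppose that $V$ is confining with non-degenerate critical points. Then every trajectory tends to an equilibrium. The maxima of $V$ are saddles of the flow and attract only finitely many points of $\Sigma_{h_2}$. A minimum with $V<3h_2^2$ has an open basin, which by (\ref{BC}) meets $\Sigma_{h_2}$ in a set of positive measure. Its trajectories fail to reach $h_1$ precisely when $V\geq3h_1^2$ at the minimum. We have shown:

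\medskip\noindent
{\bf (I)} {\it For $k=0$ and every smooth $V\geq0$, the evolution is given exactly by (\ref{sol}), through any number of turning points, and is isometric towards higher density. For a single well it is unitary on the whole range $3h^2>\min V$. For a confining potential with non-degenerate critical points, it is unitary between $h_1$ and $h_2$ if and only if no local minimum of $V$ has its value in $[3h_1^2,3h_2^2)$.}

\medskip
The norm lost in the last case is the Born probability of settling in one of these de Sitter vacua, where the clock stops.

The volume has the correct classical limit. Take a normalized state $e^{in\sigma_1}\chi_1$ supported on an arc of $\Sigma_{h_1}$, and put $\chi_2=U\chi_1$. At $h_2$ the operator $e^{i\tau\hat w/n}$ translates $\sigma_2$ by $\tau/n$. Its expectation value is
\[
\int\bar\chi_2\;e^{in[\sigma_1(\sigma_2+\tau/n)-\sigma_1(\sigma_2)]}\;e^{i\tau\hat w/n}\chi_2\,|d\sigma_2|\ \longrightarrow\ \int|\chi_2|^2e^{i\tau w_2/w_1}|d\sigma_2|
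\]
as $n\to\infty$, by (\ref{jac}) and dominated convergence. So $\hat w/n$ converges in distribution to the classical volume ratio. The sign of $\hat w$ need not be conserved exactly, but the probability of a change of sign vanishes in this limit.

We turn to the singularity. The proper time separating a point of $\Sigma_h$ from $\rho=\infty$ is a function on $\Sigma_h$, and hence a multiplication operator. By (\ref{BC}) it is finite almost everywhere. For subcritical $V$ we can say much more. In terms of the labels $(\eta,x_*)$, the general solution with bounded norm is
\begin{equation}\label{gen}
\psi=(-i)^{n}f_\eta(x_*)\left|\frac{\partial x_*}{\partial\phi}\right|^{1/2},\qquad f=(f_+,f_-)\in L^2(\mathbb R)\oplus L^2(\mathbb R).
\end{equation}
Here $n$ counts the turning points since the singularity, and $\eta$ is the sign of $u$ near it.

Let $f$ be continuous with compact support. For large $h$, the wave function $\psi$ is supported on two of the segments considered in (\ref{est}). That estimate gives
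\begin{equation}\label{free}
\sum_\pm\int\left|\psi_\pm(h,\phi)-f_\pm(\phi\pm\beta\ln h)\right|^2d\phi\to0\qquad(h\to\infty),
\end{equation}
and the functions $f_\pm(\phi\pm\beta\ln h)$ are the solutions for $V=0$. On these segments $d\sigma=\eta\sqrt6\,h\,(1+o(1))\,dx$. So $e^{i\tau\sqrt6h\hat w}$ translates $x$ by $\eta\tau+o(1)$, and along regular $h$,
\begin{equation}\label{char}
\left\langle e^{i\tau\sqrt6\,h\hat w}\right\rangle\to\sum_\pm\int\bar f_\pm(x)f_\pm(x\pm\tau)\,dx .
\end{equation}
The maps $f\mapsto\psi(h)$ have norm at most one, so (\ref{free}) and (\ref{char}) extend to all $f$. L\'evy's continuity theorem now yields:

\medskip\noindent
{\bf (II)} {\it For $k=0$ and every smooth $V\geq0$, every state lies at finite proper time from infinite density with probability one. If $V$ is subcritical, (\ref{gen}) is a unitary map from the free theory onto the space of solutions, normed by $\lim_{h\to\infty}\|\psi(h)\|$, and (\ref{free}) holds. For normalized $f$, the observable $\sqrt6\,h\hat w$ converges in distribution to the probability density}
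\begin{equation}\label{law}
|\hat f_+(p)|^2+|\hat f_-(-p)|^2 ,
\end{equation}
{\it where the hat on $f$ denotes the unitary Fourier transform. In particular the volume tends to zero in probability in every state.}

\medskip
The bound $\lambda<\sqrt6$ cannot be relaxed. If $V\geq V_1e^{\sqrt6|\phi|}$ with $V_1>0$, then $I_h$ lies in $|\phi|<\beta\ln h+C$. No solution can then approach a free wave with $f_+$ supported in $x<-C$.

Result (II) also carries the flat equation of \cite{Vak} over to every subcritical potential, in asymptotic variables. The momentum $aP_a=-6wh$ tends to $\kappa=-\sqrt6\,\eta P_*$, so $P_*^2/2=\kappa^2/12$. In the sector $P_*>0$ the amplitudes $\hat f_\pm(P_*)$ combine into one function $F(\kappa)$. The integral $\int F(\kappa)e^{i\kappa\alpha+i\kappa^2T/12}d\kappa$ then solves $(\partial_\alpha^2-12i\partial_T)\Psi=0$, which is that equation with $\alpha=\ln a$. The flat packets of \cite{Vak} are odd in $\alpha$. They are therefore equal superpositions of an expanding and a contracting universe, and each of these is singular. Craig and Singh \cite{CS} made the corresponding point for the free field. Likewise, (\ref{gap}) keeps the mean volume positive at every finite $h$, although the state is singular.

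\medskip
$\bullet$ The open and closed universes: $k=\mp1$. Let $V$ be a single well and $J$ a compact interval on which $3h^2>\min V$. For $k=1$ we also require
\begin{equation}\label{closed}
A(h)\leq\pi h^3\qquad\mbox{on }J .
\end{equation}
By (\ref{gap}) this says that the whole spectrum of $\hat w$ is classically allowed. If $V/|\phi|\to\infty$, it holds for all large $h$, since $A\leq2\sqrt6\,h|I_h|=o(h^3)$. For the mass term it reads $h\geq6/m$.

We define (\ref{SWD}) in the interaction picture of the flat model. Deforming $\Sigma_h$ slightly near its two turning points gives a smooth closed curve that is transverse to $X$ and meets each trajectory once. Let $s$ be a coordinate of period $2\pi$ on this curve, extended to be constant along the flow. With a suitable orientation, $\theta=ds/\nu$ for a smooth positive function $\nu$ on $S$, and (\ref{theta}) gives $X\nu=3h\nu$. Write $\chi=\nu^{1/2}g(h,s)$ and absorb the phase jumps, so that $g$ is antiperiodic in $s$. The flat solutions are those with $g$ independent of $h$, and (\ref{SWD}) becomes
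\begin{equation}\label{int}
-i\,\partial_hg=2\left[K(W,h)-W\right]g,\qquad W=\nu^{1/2}D\,\nu^{1/2},\quad D=-i\partial_s .
\end{equation}
Here $W(h)$ is the volume operator, with $\nu$ evaluated on $\Sigma_h$.

The difficulty is that $\nu$ has cube-root cusps in $s$, which move with $h$. We deal with this in four steps. We write $E^r$ for the Sobolev space with norm $\|g\|_r=\||D|^rg\|$. All constants are uniform for $h\in J$.

{\it Step 1: regularity.} Let $F$ be a smooth function on $S$, regarded on $\Sigma_h$ as a function of $s$. Near a turning point $u$ is a smooth parameter on $\Sigma_h$, and $ds/du=-\nu u^2/V'$. So $d^3s/du^3\neq0$ there, while elsewhere $s$ has no critical point. Van der Corput's lemma \cite{St} gives $\oint e^{-ijs}dF=O(|j|^{-1/3})$. Hence the Fourier coefficients of $F$ obey
\begin{equation}\label{vdc}
|F_j|\leq C|j|^{-4/3}.
\end{equation}
In particular $F$ belongs to the Sobolev algebra of order $2/3$. It also has bounded variation. Indicator functions of intervals are uniformly bounded multipliers on $E^r$ for $|r|<1/2$ \cite{Str}, and therefore $F$ is a multiplier there too.

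We apply this to $F=\nu^{\pm1/2}$ and use that $s\mapsto\sigma$ is bi-Lipschitz. It follows that the domain of $W$ lies in $E^{2/3}$, that $W$ extends to a bounded map $E^{2/3}\to E^{-1/3}$, and that
\begin{equation}\label{equiv}
C^{-1}\|g\|_r\leq\||W|^rg\|\leq C\|g\|_r,\qquad0\leq r<1/2 .
\end{equation}

{\it Step 2: a commutator.} Put $\Lambda=|D|^{1/6}$ and
\[
Q(g_1,g_2)=\langle Wg_1,\Lambda g_2\rangle-\langle\Lambda g_1,Wg_2\rangle .
\]
By step 1 this form is continuous on $E^{2/3}$. In the basis $e^{ims}/\sqrt{2\pi}$, $m\in\mathbb Z+\frac12$, its matrix is $\frac12\nu_{m-n}(m+n)(|n|^{1/6}-|m|^{1/6})$. Let $\mu=\max(|m|,|n|)$. Then $|m+n|\,\big||n|^{1/6}-|m|^{1/6}\big|\leq2\mu^{1/6}|m-n|$. By (\ref{vdc}), the matrix of $|D|^{-5/12}Q|D|^{-5/12}$ vanishes on the diagonal and is elsewhere bounded by a constant times
\[
k_{mn}=|m-n|^{-1/3}\mu^{1/6}|mn|^{-5/12}.
\]
We split the sum $\sum_{n\neq m}k_{mn}|n|^{-1/2}$ into the ranges $|n|\leq|m|/2$, $|n|\geq2|m|$ and the rest. The three parts are bounded by constants times
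\[
|m|^{-7/12}\!\!\sum_{|n|\leq|m|/2}\!\!|n|^{-11/12},\qquad|m|^{-5/12}\!\!\sum_{|n|\geq2|m|}\!\!|n|^{-13/12},\qquad|m|^{-7/6}\!\!\sum_{1\leq j\leq3|m|}\!\!j^{-1/3}.
\]
Each is $O(|m|^{-1/2})$. Since $k_{mn}$ is symmetric, Schur's test gives
\begin{equation}\label{Q}
|Q(g_1,g_2)|\leq C\|g_1\|_{5/12}\|g_2\|_{5/12},\qquad g_1,g_2\in E^{2/3}.
\end{equation}

{\it Step 3: the cube root.} Let $R_\tau=(W-i\tau)^{-1}$ and
\begin{equation}
B_M=\frac{\sqrt3}{2\pi}\int_{-M}^M|\tau|^{1/3}R_\tau\,d\tau .
\end{equation}
This is a bounded real function $b_M$ of $W$. It satisfies $|b_M(w)|\leq|w|^{1/3}$ and $b_M(w)\to{\rm sgn}(w)|w|^{1/3}$ as $M\to\infty$. For $g_1,g_2\in E^{1/6}$ we have $\langle g_1,[\Lambda,R_\tau]g_2\rangle=Q(R_\tau^*g_1,R_\tau g_2)$. By (\ref{equiv}), (\ref{Q}) and the Cauchy-Schwarz inequality,
\[
|\langle g_1,[\Lambda,B_M]g_2\rangle|^2\leq C\int|\tau|^{1/6}\left\||W|^{5/12}R_\tau^*g_1\right\|^2d\tau\int|\tau|^{1/2}\left\||W|^{5/12}R_\tau g_2\right\|^2d\tau .
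\]
For $0<\gamma<1$ we have $\int|\tau|^\gamma(w^2+\tau^2)^{-1}d\tau=C_\gamma|w|^{\gamma-1}$. By the spectral theorem the two integrals are therefore constant multiples of $\|g_1\|^2$ and $\||W|^{1/6}g_2\|^2$. Hence, uniformly in $M$,
\begin{equation}\label{comm}
\|[\Lambda,B_M]g\|\leq C\|g\|_{1/6}.
\end{equation}

{\it Step 4: the evolution.} Insert (\ref{split}) into (\ref{int}) and replace the cube root by $B_M$. The generator is then self-adjoint and bounded. By (\ref{equiv}) it is also bounded on $E^{1/6}$. It is measurable in $h$, because the eigenvalues and eigenfunctions of $W$ are continuous in $h$. For initial data in $E^{1/6}$ the Dyson series thus gives a solution $g_M$.

The term $K_0(W,h)$ is bounded on $E^{1/6}$, so (\ref{comm}) implies
\[
\left|\partial_h\|g_M\|_{1/6}^2\right|\leq C\|g_M\|_{1/6}^2 .
\]
Therefore $g_M$ is bounded in $E^{1/6}$ and $\partial_hg_M$ is bounded in $E^{-1/6}$, uniformly in $M$ and $h$. By the Arzel\`a-Ascoli theorem a subsequence converges in $L^2$, uniformly on $J$, to a function $g$ that is bounded in $E^{1/6}$. The operators $B_M:E^{1/6}\to E^{-1/6}$ are uniformly bounded and converge strongly, so $g$ solves (\ref{int}).

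Any solution bounded in $E^{1/6}$ has its derivative bounded in $E^{-1/6}$. It then satisfies $\partial_h\|g\|^2=2\,{\rm Re}\langle g,\partial_hg\rangle=0$ \cite{Te}. This proves both uniqueness and conservation of the norm. The argument works in both directions of $h$, so the evolution extends to a unitary propagator $U_k(h_2,h_1)$ on $L^2$.

It remains to ask whether curvature removes the singularity. Assume in addition that $V+|V'|$ obeys the bound (\ref{sub}) and, for $k=1$, that (\ref{closed}) holds for all large $h$. Let $\psi^0$ be the flat solution (\ref{gen}) with $f$ smooth and of compact support. For large $h$ it has $\chi^0=f_\eta(x_*)|w/P_*|^{1/2}$, and by (\ref{N}),
\[
\left|\frac{w}{P_*}\right|=\frac1{\sqrt6\,h}\exp\int_h^\infty\frac{q}{1-q}\,\frac{dh'}{h'} ,
\]
with the integral taken along the trajectory. The bound on $V'$ and (\ref{est}) show that the $x$-derivative of this integral is $O(h^{2c-2})$. Since $\partial_\sigma=u^{-1}\partial_x$, we obtain $\|\hat w\psi^0\|=O(1/h)$. Then (\ref{split}) gives
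\[
\|(K-\hat w)\psi^0\|=O(h^{-7/3}),
\]
which is integrable.

Let $g^0$ be the constant interaction-picture vector of $\psi^0$. For every solution $g$ of step 4 we have $\partial_h\langle g^0,g\rangle=2i\langle(K-W)g^0,g\rangle$. Hence $U_k(h_1,h)g^0$ converges in norm as $h\to\infty$, which is Cook's argument. The limit is isometric in $f$ and extends to all $f$. We have shown:

\medskip\noindent
{\bf (III)} {\it Let $V$ be any single well. For $k=-1$, the SWD equation (\ref{int}) has a unique unitary propagator that is locally bounded on $E^{1/6}$ and solves it there, on the whole range $3h^2>\min V$. For $k=1$ the same holds on every interval on which (\ref{closed}) is satisfied. Under the additional assumptions just made, every free state $f$ is the asymptote, in the sense of (\ref{free}), of exactly one solution. The volume of this solution collapses according to (\ref{law}).}

\medskip
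$\bullet$ The flat universe with holonomy corrections. A true bounce appears if the constraint is changed. In the effective model of loop quantum cosmology \cite{ACS} one puts $h=\sin(\ell b)/\ell$, with $0<b<\pi/\ell$ and a fixed length $\ell$. The variable conjugate to $2w$ is now $b$, and $w$ is the oriented volume. The equations of motion are
\[
\dot\phi=u,\quad\dot u=-3Hu-V',\quad\dot b=-\tfrac12u^2,\quad\dot w=3Hw,\qquad H=\frac{\sin2\ell b}{2\ell}.
\]
The form $\theta=u\,d\phi+2\,db$ again satisfies $\theta(X)=0$ and ${\cal L}_X\theta=-3H\theta$. So (\ref{jac}) and (\ref{sol}) hold for the equation $-i\partial_b\psi=2\hat w\psi$.

Let $V$ be a single well with $\min V=0$. All trajectories are bounded, and LaSalle's principle shows that $b$ runs from $\pi/\ell$ to $0$ on each of them. The area $A(h)$ increases with $h$ and vanishes as $h\to0$. Together with (\ref{gap}), this gives:

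\medskip\noindent
{\bf (IV)} {\it For any single well with $\min V=0$, the holonomy-corrected model evolves unitarily by (\ref{sol}) for all $0<b<\pi/\ell$, and}
\begin{equation}
|\hat w|\ \geq\ \frac{\pi}{A\left(\sin(\ell b)/\ell\right)}\ \geq\ \frac{\pi}{A(1/\ell)} .
\end{equation}
{\it The middle expression diverges at both ends of the interval. Every state therefore comes from infinite volume, stays above a universal minimal volume, and returns to infinite volume.}

\medskip
For the mass term the minimal volume is $m\ell^2/6$.

\section{Summary}
We have given a Schr\"{o}dinger picture for FRW cosmology with a self-interacting scalar field. With the energy density as the clock, the Hamiltonian is the function (\ref{K}) of a self-adjoint volume operator on the curve $\Sigma_h$. The flat model was solved globally for every smooth non-negative potential, and all of its states are singular. For a single well, the open model is unitary at all densities and the closed model is unitary in the range (\ref{closed}).

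Some questions remain open. For a light field the range (\ref{closed}) lies above the Planck density. Below it the closed universe can turn around, and the density is no longer a global clock. For $k=\pm1$ we have shown that every free asymptote occurs, but not that every solution has one. Finally, our results concern the reduced quantization (\ref{SWD}), and we do not claim that it is equivalent to the second-order WDW equation in the metric representation. The relation to earlier work is as follows.

\medskip
$\bullet$ In \cite{Vak} the Schr\"{o}dinger picture is restricted to a vanishing potential, and the bounce is inferred from particular wave packets. Results (I)--(III) include the potential. Result (II) covers all flat states, and shows that a mean volume which never vanishes does not imply the absence of a singularity.

$\bullet$ In \cite{RV} the flat York-time Hamiltonian and the local classical transport of probability are obtained for a general potential. To our knowledge, the evolution through the turning points, the spectrum (\ref{spec}), the unitarity criterion, the wave operator and the quantum theory of (\ref{K}) for $k=\pm1$ are new.

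$\bullet$ In \cite{BK} the reduction in extrinsic time is carried out for constant potentials, for which the field has no turning points.

$\bullet$ In \cite{CS} the flat universe is shown to be singular in every state for a free field, with $\phi$ as the clock. Result (II) reaches this conclusion for every non-negative potential, with the density as the clock.

$\bullet$ In \cite{ACS} an exactly solvable bouncing model is obtained for a free field. Result (IV) gives one for an arbitrary single well, with $b$ as the clock and with the ordering (\ref{w}) in place of the usual difference operator.

\end{document}
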